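\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=25pt}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal obstructions for point hypergraphs]
{Minimal obstructions to realizing point schemes\\ of skew polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S38; Secondary 05C65, 05E45, 68Q17}
\keywords{skew polynomial algebras, point hypergraphs, forbidden induced
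sub-hypergraphs, surface triangulations, NP-completeness}

\begin{abstract}
The point schemes of skew polynomial algebras are encoded by $3$-uniform
hypergraphs called point hypergraphs. Higashitani and Ueyama used triangulated
surfaces to show that this class has infinitely many minimal forbidden induced
sub-hypergraphs. We prove that every point hypergraph lies inside such a minimal
obstruction. Four additional vertices always suffice, three suffice for every
sufficiently large point hypergraph, and three is best possible.
Next, we show that there are $\exp(\frac12n^2\log n+O(n^2))$ point hypergraphs on
$n$ vertices, and that the same estimate holds for minimal obstructions.
We also decide, for every triangulated closed surface and every set of deleted
triangles, whether the result is a point hypergraph.
Finally, we show that a lattice condition characterizes point hypergraphs on $n$
vertices exactly when $n\le8$, and that recognizing point hypergraphs is
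NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Artin, Tate, and Van~den~Bergh \cite{ATV}, point schemes have
been a standard tool for studying Artin-Schelter regular algebras. For skew
polynomial algebras they have a combinatorial description. Fix an algebraically
closed field $\kk$ of characteristic $0$, and consider
\[
S_a=\kk\langle x_1,\dots,x_n\rangle/(x_ix_j-a_{ij}x_jx_i),
\qquad a_{ij}\in\kk^\times,\quad a_{ii}=a_{ij}a_{ji}=1 .
\]
Vit\'oria \cite{Vi} and Belmans, De~Laet, and Le~Bruyn \cite{BDL} showed that the
point scheme of $S_a$ is cut out in $\mathbb P^{n-1}$ by the monomials
$x_ix_jx_k$ with $a_{ij}a_{jk}a_{ki}\ne1$. Asking which schemes occur therefore
amounts to asking which sets of triples occur. We use the terminology of
Higashitani and Ueyama \cite{HU}.

\begin{dfn}
A \textit{hypergraph} is a pair $H=(V,\mathcal H)$ with $V$ finite and
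$\mathcal H\subset\binom V3$. The triples in $\mathcal H$ are its \textit{faces},
and the others are its \textit{non-faces}. It is a \textit{point hypergraph} if,
for some $a_{ij}=a_{ji}^{-1}\in\kk^\times$, its faces are exactly the triples
$ijk$ with $a_{ij}a_{jk}a_{ki}=1$. It is \textit{induced-minimal non-point} if it
is not a point hypergraph but each proper induced sub-hypergraph is one.
\end{dfn}

Point hypergraphs satisfy the \textit{tetrahedron condition}: no four vertices
span exactly three faces. On at most five vertices this condition is sufficient
\cite{BDL}, and on six vertices there is one exception \cite[Theorem~5.16]{HU}.
The obstructions in \cite{HU} come from surfaces. If one triangle is removed from
a triangulated orientable closed surface without separating nonfacial $3$-cycles,
the result is induced-minimal non-point \cite[Theorem~3.12]{HU}. Hence no finite
list of forbidden induced sub-hypergraphs describes point hypergraphs
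\cite[Corollary~3.17]{HU}. This leaves open what the minimal obstructions can look
like, how many there are, and whether they can be described at all.
Our results address these three questions.

First, minimal obstructions can contain anything that minimality allows.
Our main result (see Theorem~\ref{thm:main}) is the following.
\begin{quote}
\itshape
Every point hypergraph on $n\ge4$ vertices is an induced sub-hypergraph of an
induced-minimal non-point hypergraph on $n+4$ vertices. For all sufficiently
large $n$, the number $n+4$ can be replaced by $n+3$. For no $n\ge4$ can it be
replaced by a number smaller than $n+3$.
\end{quote}
The qualitative part of this statement is modeled on a theorem of Mayhew, Newman,
and Whittle \cite{MNW}, conjectured by Geelen: every real-representable matroid is
a minor of an excluded minor for real-representability. Our constructions are
different from theirs.

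Second, we count. On $n$ vertices, the number of point hypergraphs and the number
of induced-minimal non-point hypergraphs are both
\[
\exp\bigl(\tfrac12n^2\log n+O(n^2)\bigr)
\]
(see Theorem~\ref{thm:count}). Surfaces account for at most
$\exp(\frac13n^2\log n+O(n^2))$ obstructions, a vanishing proportion.

Third, we complete the study of surfaces. Let $K$ triangulate a connected closed
surface, and let $H_D$ be obtained by deleting a set $D$ of triangles.
The results of \cite{HU} assume that $K$ is orientable, and leave the case
$|D|\ge2$ undecided when $K$ has a separating nonfacial $3$-cycle. We treat all
pairs $(K,D)$ (see Theorem~\ref{thm:surface}). Say that $D$ is \textit{spread} if
it contains a triangle from each orientable side of each separating nonfacial
$3$-cycle. The answer is as follows.
\[\small
\begin{array}{c|cc}
\toprule
& \text{$D$ is spread} & \text{$D$ is not spread}\\
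\midrule
\text{$K$ orientable and $|D|=1$}
& \text{induced-minimal non-point} & \text{non-point, not induced-minimal}\\
\text{all other cases}
& \text{point} & \text{non-point, not induced-minimal}\\
\bottomrule
\end{array}
\]

Finally, we consider the recognition problem. Call a hypergraph \textit{closed} if
the boundary of a non-face is never an integral combination of boundaries of
faces. This necessary condition can be tested in polynomial time. It is sufficient
on at most eight vertices, and fails to be sufficient from nine vertices on (see
Theorem~\ref{thm:eight}). The sufficiency rests on a computer-assisted theorem of
Govc, Marzantowicz, Michalak, and Pave\v si\'c \cite{GMMP}, which is used nowhere
else. In general, recognizing point hypergraphs is NP-complete (see
Theorem~\ref{thm:np}). Thus the minimal obstructions have no description that can
be checked in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$.

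We do not decide whether three additional vertices suffice for the finitely many
remaining values of $n$, and we do not determine the coefficient of $n^2$ in the
counting formula.

\section{Torsion and the point-hypergraph criterion}

This section fixes notation and prepares two tools. One reduces the criterion of
\cite{HU} to a finite group, and the other certifies minimality.

Let $C_1(V)$ be the group of integral $1$-chains on the complete graph on $V$, so
that $(y,x)=-(x,y)$, and put $\partial(x,y,z)=(x,y)+(y,z)+(z,x)$. For an unordered
triple $T$, the chain $\partial T$ is defined up to a sign that will not matter.
A \textit{cochain} on $V$ is a homomorphism $\varphi:C_1(V)\to\kk^\times$.
It \textit{realizes} the hypergraph $H(\varphi)$ whose faces are the triples with
$\varphi(\partial T)=1$, and the point hypergraphs are exactly the $H(\varphi)$.
Multiplying each $\varphi(x,y)$ by $g(y)/g(x)$, for a function
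$g:V\to\kk^\times$, does not change the values of $\varphi$ on cycles.
By such a \textit{rescaling} we can make $\varphi=1$ on any given spanning tree.

Elements of $\kk^\times$ are \textit{generic} over a finitely generated subgroup
$A$ if no nontrivial Laurent monomial in them lies in $A$. Arbitrarily many such
elements exist, because $\mathbb Q^\times$ has infinite rank. When $A$ is not
named, it is generated by all the values chosen so far.

For a hypergraph $H=(V,\mathcal H)$, let $L_H\subset C_1(V)$ be generated by the
boundaries of the faces, let $G_H=C_1(V)/L_H$, and let $T_H$ be the torsion
subgroup of $G_H$. Thus $H$ is closed if and only if $[\partial N]\ne0$ in $G_H$
for every non-face $N$. If $X$ is any simplicial complex on $V$ whose set of
triangles is $\mathcal H$, then the quotient of $C_1(V)$ by the $1$-cycles of $X$
is torsion-free. Hence
\begin{equation}\label{eq:tors}
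T_H=\text{the torsion subgroup of }H_1(X;\ZZ).
\end{equation}
We write $H-v$ for the sub-hypergraph induced on $V\setminus\{v\}$.

The next statement refines \cite[Theorem~2.2 and Lemma~3.7]{HU}. For the related
problem of labeling a biased graph by an arbitrary group, a topological criterion
was given by DeVos, Funk, and Pivotto \cite{DFP}.

\begin{prop}\label{prop:torsion}
A hypergraph $H$ is a point hypergraph if and only if there is a homomorphism
$\rho:T_H\to\kk^\times$ with $\rho([\partial N])\ne1$ for every non-face $N$ such
that $[\partial N]\in T_H$. In particular, point hypergraphs are closed, and a
closed hypergraph with $T_H$ cyclic is a point hypergraph.
\end{prop}

\begin{proof}
A realization of $H$ factors through $G_H$, and its restriction to $T_H$ is as
required. Conversely, write $G_H=T_H\oplus\ZZ^r$ and extend $\rho$ by sending a
basis of $\ZZ^r$ to generic elements. The extension is nontrivial on every element
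outside $T_H$, so it gives a realization of $H$. For the last assertion, take
$\rho$ injective.
\end{proof}

The perturbation used in the following proof is that of \cite[Lemma~3.8]{HU}.

\begin{lem}\label{lem:minimal}
Let $H^+$ be a point hypergraph on a set $U$, and let $H'$ be obtained from it by
deleting one face $F$. Assume that
\begin{enumerate}
\item $\partial F\in L_{H'}$, and
\item for each $v\in U\setminus F$, some homomorphism
$\nu:C_1(U\setminus\{v\})\to\ZZ$ vanishes on $L_{H'-v}$ but not on $\partial F$.
\end{enumerate}
Then $H'$ is induced-minimal non-point.
\end{lem}

\begin{proof}
By (1), $H'$ is not closed, so it is non-point. If $v\in F$, then $H'-v=H^+-v$ is
a point hypergraph. If $v\notin F$, take a realization $\varphi$ of $H^+-v$ and a
generic $\lambda$. The cochain $\varphi\lambda^\nu$ is trivial on $\partial T$
exactly when $\varphi(\partial T)=1$ and $\nu(\partial T)=0$, so it realizes
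$H'-v$.
\end{proof}

\section{Minimal obstructions containing a given point hypergraph}

Here we prove the main theorem. We attach a small set $W$ of new vertices to a
point hypergraph on $V$, and describe the new faces by a graph.

A \textit{position} is a pair $(x,w)\in V\times W$, which we identify with an
oriented edge. We say that it lies \textit{over} $x$ and in \textit{slot} $w$.
Let $\Pi$ be the graph on the positions with \textit{horizontal} edges
$\{(x,w),(y,w)\}$ and \textit{vertical} edges $\{(x,w),(x,w')\}$. We identify
these edges with the triples $xyw$ and $xww'$. For a cochain $\varphi$ on
$V\cup W$, let $\Pi(\varphi)$ be the spanning subgraph whose edges are faces of
$H(\varphi)$. The two edges above belong to $\Pi(\varphi)$ exactly when,
respectively,
\begin{equation}\label{eq:rule}
\varphi(y,w)=\varphi(x,w)\,\varphi(x,y)^{-1},
\qquad
\varphi(x,w')=\varphi(x,w)\,\varphi(w,w').
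\end{equation}

An oriented cycle $\omega$ in $\Pi$ projects to $1$-cycles $\omega_V\in C_1(V)$
and $\omega_W\in C_1(W)$. Let $c(\omega)$ be the sum of the triangles $(x,y,w)$
over its steps $(x,w)\to(y,w)$ and of the triangles $(x,w',w)$ over its steps
$(x,w)\to(x,w')$. The positions cancel in the boundary, and we get
\begin{equation}\label{eq:walk}
\partial c(\omega)=\omega_V-\omega_W .
\end{equation}
Suppose that $\varphi$ is given on $V$ and on $W$, with
$\varphi(\omega_V)=\varphi(\omega_W)$. Then any value at one position of $\omega$
\textit{propagates} by \eqref{eq:rule} to consistent values on all of $\omega$.
We always give generic values to the positions outside the chosen cycles, so that
they are isolated in $\Pi(\varphi)$. Removing the vertical edges cuts $\omega$
into horizontal paths, possibly single positions, which we call \textit{runs}.

In both constructions, $W$ contains three vertices $w_j$, indexed by integers
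modulo $3$. A step from slot $w_j$ to slot $w_{j+1}$ is a \textit{climb}.

\begin{prop}\label{prop:four}
Every point hypergraph $H$ on $n\ge4$ vertices is an induced sub-hypergraph of an
induced-minimal non-point hypergraph on $n+4$ vertices.
\end{prop}

\begin{proof}
Let $W=\{w_0,w_1,w_2,z\}$. List $V$ as a path $x_1,\dots,x_m,y_1,\dots,y_l$ with
$m=\lfloor n/2\rfloor$. Take a realization $\varphi$ of $H$ equal to $1$ on the
edges of this path, and let $A$ be the group generated by its values. Since
$m\ge2$, the interval $[m,2m-1]$ contains a multiple $k$ of $3$. As $m\le l\le m+1$,
we can write $k=s_1+\dots+s_m=s_1'+\dots+s_l'$ with $s_m,s_1'\in\{0,1\}$ and all
other terms in $\{1,2\}$. Define a closed walk $\omega$ in four stages.
\begin{enumerate}
\item From $(x_1,w_0)$, follow $x_1,\dots,x_m$ and climb $s_i$ times over $x_i$.
This ends at $(x_m,w_0)$.
\item Continue through $(y_1,w_0),(y_1,z),(y_2,z),\dots,(y_l,z),(y_l,w_1)$.
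\item Follow $y_l,\dots,y_1$ and make $s_i'$ reversed climbs over $y_i$.
This ends at $(y_1,w_1)$.
\item Continue through $(x_m,w_1),(x_m,z),(x_{m-1},z),\dots,(x_1,z),(x_1,w_0)$.
\end{enumerate}
Because $s_m,s_1'\le1$, stage (1) avoids $(x_m,w_1)$ and stage (3) avoids
$(y_1,w_0)$. So $\omega$ is a cycle. Each edge of either projection is traversed
equally often in both directions, so $\omega_V=0$ and $\omega_W=0$.

Choose $t,u,u'$ generic over $A$, and put
\[
\varphi(w_j,w_{j+1})=t,\qquad \varphi(z,w_0)=1,\qquad
\varphi(z,w_1)=u,\qquad \varphi(z,w_2)=u'.
\]
Propagate the value $\varphi(x_1,w_0)=1$ along $\omega$. The value is constant on
each run. In cyclic order, the slots and values of the runs are
\[
(w_0,1),\ (w_1,t),\ \dots,\ (w_k,t^k),\ (z,t^k),\
(w_{k+1},ut^k),\ \dots,\ (w_1,u),\ (z,1).
\]
Distinct runs in the same slot have distinct values modulo $A$. By
\eqref{eq:rule}, every horizontal edge of $\Pi(\varphi)$ therefore has both ends in
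one run, and a vertical edge can only join consecutive runs. Two consecutive runs
lie over exactly one common vertex of $V$; here we use $s_1,s_l'\ge1$.
Hence the vertical edges of $\Pi(\varphi)$ are exactly those of $\omega$.

Let $H^+=H(\varphi)$, let $F$ be a vertical edge of $\omega$, and apply
Lemma~\ref{lem:minimal}. Condition (1) holds because $\partial c(\omega)=0$ and
$F$ has coefficient $\pm1$ in $c(\omega)$. Each vertex $v\notin F$ belongs to the
triple of some other vertical edge of $\omega$. So $F$ is a bridge of the graph
obtained from $\Pi(\varphi)$ by deleting the positions involving $v$. Let $\nu$ be
$1$ on the positions on one side of this bridge and $0$ on all other pairs.
This gives condition (2).
\end{proof}

To dispense with the vertex $z$ we use roots of prime order, and we need two
lemmas. A \textit{quadrangle} is a sequence $(a,b,c,d)$ of distinct vertices, with
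associated cycle $\square=(a,b)+(b,c)+(c,d)+(d,a)$. Given a realization $\varphi$
of $H$, we call it \textit{null} if $\square\in L_H$, and \textit{twisted} if
$\varphi(\square)\ne1$.

\begin{lem}\label{lem:quad}
Every point hypergraph $H$ on $n$ vertices has a realization for which there are
at least $(n-3)/12$ pairwise disjoint quadrangles, each null or twisted.
\end{lem}

\begin{proof}
In any realization, replace the values on the pairs contained in no face by
generic elements. This still realizes $H$, and every quadrangle having such a pair
as a side is now twisted. Take a maximal family of disjoint null or twisted
quadrangles. Let $S$ be its set of vertices and $U=V\setminus S$.
It suffices to prove $|U|\le2|S|+3$, so assume $|U|\ge4$. Every quadrangle in $U$
satisfies $\varphi(\square)=1$ and $\square\notin L_H$.

There is no face inside $U$. Indeed, if $abc$ were one and $d\in U$ were a fourth
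vertex, then $\square=\partial(a,b,c)+\partial(a,c,d)$ would force $acd$ to be a
face, and so $\square\in L_H$. On the other hand, each pair in $U$ is a side of a
quadrangle in $U$, so it lies in a face. The third vertex of that face is in $S$.

For $s\in S$, consider the graph of pairs $xy\subset U$ such that $sxy$ is a face.
If it contained a path $a,b,c,d$, then
\[
\square=\partial(s,a,b)+\partial(s,b,c)+\partial(s,c,d)+\partial(s,d,a)
\]
would force $sda$ to be a face, and again $\square\in L_H$. So its components are
stars and triangles, and it has at most $|U|$ edges. Thus
$\binom{|U|}2\le|S||U|$, which gives $|U|\le2|S|+1$.
\end{proof}

Write $\langle a,b,c,d\rangle$ for the chain $(a,b)+(b,c)+(c,d)$.

\begin{lem}\label{lem:root}
Let $\varphi$ be a cochain on at least five vertices, let $A$ be the group
generated by the values $\varphi(\partial T)$, and let $p$ be an odd prime.
There are distinct vertices $e_1,\dots,e_4$ such that, for every $g\in\kk^\times$,
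one of
\[
g\,\varphi(\langle e_1,e_2,e_3,e_4\rangle)
\qquad\text{and}\qquad
g\,\varphi(\langle e_1,e_3,e_2,e_4\rangle)
\]
has a $p$-th root outside $A$.
\end{lem}

\begin{proof}
If $A=A^p$, then $A$ is finite of order prime to $p$. The $p$-th roots of an
element cannot all lie in $A$, so any four vertices work.

Suppose $A\ne A^p$. The ratio of the two displayed elements is
$\varphi(\partial(e_1,e_2,e_3))\,\varphi(\partial(e_4,e_2,e_3))$, and it is enough
to make this ratio lie outside $A^p$. Choose a triple $e_1e_2e_3$ with
$\varphi(\partial(e_1,e_2,e_3))\notin A^p$, and two further vertices $e_4,e_5$.
For $i=1,4,5$, let $\gamma_i$ be the class of $\varphi(\partial(e_i,e_2,e_3))$ in
$A/A^p$. If $\gamma_1\gamma_4=\gamma_1\gamma_5=\gamma_4\gamma_5=1$, then
$\gamma_1^2=1$, which is impossible since $p$ is odd and $\gamma_1\ne1$.
So one of these products is nontrivial, and we relabel accordingly.
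\end{proof}

\begin{prop}\label{prop:three}
If $n$ is sufficiently large, then every point hypergraph $H$ on $n$ vertices is
an induced sub-hypergraph of an induced-minimal non-point hypergraph on $n+3$
vertices.
\end{prop}

\begin{proof}
\underline{Step 1: two routes in $V$.}\ \
Take $\varphi$ as in Lemma~\ref{lem:quad}, rescaled to be $1$ on the edges at one
vertex. Then all its values lie in the group $A$ of Lemma~\ref{lem:root}.
For large $n$, there are at least $n/25$ disjoint quadrangles that are all null or
all twisted. By the prime number theorem, there is an odd prime $p$ such that
\[
r:=|6p-n|\le n/30,
\]
with $6p\ge n$ in the null case and $6p\le n$ in the twisted case.
Choose $e_1,\dots,e_4$ by Lemma~\ref{lem:root}. At most four of the quadrangles
meet these vertices, so for large $n$ we can select $r$ that do not.
For a twisted quadrangle, $\square=\partial(a,b,d)+\partial(b,c,d)$ shows that
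$abd$ or $bcd$ is a non-face. After exchanging $a$ and $c$ if necessary, we assume
that $bcd$ is a non-face.

Arrange $V$ in a cyclic list that begins with $e_1,e_2,e_3,e_4$ and contains each
selected quadrangle as an interval $a,b,c,d$. In the twisted case, let $R_1=R_2$
be the Hamiltonian cycle given by the list. In the null case, obtain $R_1$ by
replacing each such interval by $a,b,c$, and obtain $R_2$ by replacing it by
$a,d,c$. In both cases
\begin{equation}\label{eq:routes}
R_1-R_2\in L_H,
\end{equation}
so $h:=\varphi(R_1)=\varphi(R_2)\in A$. By Lemma~\ref{lem:root}, after exchanging
$e_2$ and $e_3$ if necessary, there is $\tau\notin A$ with $\tau^p=h$.
Since $p$ is prime, $\tau$ has order exactly $p$ modulo $A$.

\underline{Step 2: two disjoint cycles in $\Pi$.}\ \
Let $W=\{w_0,w_1,w_2\}$. Two tokens travel simultaneously once around $R_1$ and
$R_2$, starting on the common edge that enters $e_1$. Each has an integer
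\textit{height}, and a token at height $j$ occupies slot $w_j$. The initial
heights are $0$ and $1$. The \textit{gap} is the second height minus the first.
The tokens climb according to the following rules.
\begin{enumerate}
\item Over the vertex $c$ of a selected twisted quadrangle, neither token climbs.
\item Over any other vertex common to both routes, the second token climbs once if
the gap is $1$, and the first token climbs once if the gap is $2$.
\item In a selected null quadrangle, the first token passes $b$ while the second
passes $d$. They climb once and twice, respectively, if the gap is $1$, and twice
and once if the gap is $2$.
\end{enumerate}
The gap always stays in $\{1,2\}$, and the tokens use disjoint sets of slots over
every common vertex. The total number of climbs is $n-r$ in the twisted case and
$n+r$ in the null case, so it is $6p$. The numbers of climbs of the two tokens
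differ by at most one, so both equal $3p$. Hence the tokens trace disjoint cycles
$\omega^1,\omega^2$ in $\Pi$ with
\begin{equation}\label{eq:proj}
\omega^i_V=R_i,\qquad \omega^i_W=p\,\partial(w_0,w_1,w_2).
\end{equation}
Each cycle has $3p$ runs, indexed by the height modulo $3p$.

\underline{Step 3: the extended cochain.}\ \
Choose $t$ with $t^3=\tau$, and put $\varphi(w_j,w_{j+1})=t$. Then $W$ is a
non-face, and $\varphi(\omega^i_W)=h=\varphi(\omega^i_V)$. Propagate generic values
$\lambda_1,\lambda_2$ along the two cycles. Normalizing $\lambda_i$ by a power of
$t$, the values on $\omega^i$ at height $j$ lie in $\lambda_it^jA$.

We read off $\Pi(\varphi)$ from \eqref{eq:rule}. By genericity, no edge joins the
two cycles. A horizontal edge between positions of $\omega^i$ at heights $j,j'$
requires $3\mid j-j'$ and $t^{j-j'}\in A$. Then $3p\mid j-j'$, so both ends are in
one run. Two nonconsecutive positions of a run are adjacent exactly when $\varphi$
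is trivial on the cycle in $V$ that this chord closes. A vertical edge not on
$\omega^1$ or $\omega^2$ would have to join the ends of a double climb, which
requires $t^3=1$ and is impossible. Thus, apart from isolated positions,
$\Pi(\varphi)$ has two components $\Pi_1,\Pi_2$, where $\Pi_i$ is $\omega^i$
together with some chords inside its runs.

\underline{Step 4: minimality.}\ \
Let $H^+=H(\varphi)$, let $F$ be a vertical edge of $\omega^1$, and let $H'$ be
obtained by deleting $F$. By \eqref{eq:walk}, \eqref{eq:routes}, and
\eqref{eq:proj},
\[
\partial\bigl(c(\omega^1)-c(\omega^2)\bigr)=R_1-R_2\in L_H\subset L_{H'}.
\]
The triple $F$ has coefficient $\pm1$ on the left, and all other triples there are
faces of $H'$. This proves condition (1) of Lemma~\ref{lem:minimal}.

A \textit{lift} on a subgraph of $\Pi_i$ is an integer function on its positions
that is constant along horizontal edges and increases by $1$ along climbs.
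Counting climbs from $F$ gives a lift $\ell$ on $\Pi_1$ with the edge $F$ removed.
Across $F$, it violates the rule by $3p$.

Let $v\notin F$, and let $\Pi_i-v$ denote $\Pi_i$ without the positions involving
$v$. We claim that $\Pi_1-v$ or $\Pi_2-v$ has a lift $\ell'$. If $v$ belongs to the
triple of a vertical edge of $\omega^i$, we count climbs from that edge. This
covers all $v\in W$, and all $v\in V$ except the vertices $c$ in rule (1). For such
a vertex $c$, the token that climbs over $a$ also climbs over $d$, so one of its
runs lies over exactly $a,b,c,d$. This run has no chord $bd$, since $bcd$ is a
non-face, and no chord $ad$, since $\varphi(\square)\ne1$. Deleting $c$ therefore
separates the two ends of the run, and we count climbs from this break.
The claim follows.

If $\ell'$ is a lift on $\Pi_1-v$, put $\nu=\ell-\ell'$ on $\Pi_1-v$ and $\nu=0$
on all other pairs. Otherwise $v\in V$, and we put
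\[
\nu=\ell\ \text{ on }\Pi_1-v,\qquad \nu=\ell'\ \text{ on }\Pi_2-v,\qquad
\nu(w_j,w_{j+1})=1,
\]
with $\nu=0$ on all other pairs. In both cases $\nu$ vanishes on the boundary of
every face of $H'-v$; in the second case we use that $W$ is a non-face.
Moreover $\nu(\partial F)=\pm3p$. So condition (2) holds, and $H'$ is
induced-minimal non-point. It induces $H$ on $V$ because $F\not\subset V$.
\end{proof}

We now show that two new vertices are not enough.

\begin{prop}\label{prop:two}
Let $H'$ be a hypergraph on $V\cup W$ with $|W|\le2$, in which every triple of $V$
is a face. If $H'$ satisfies the tetrahedron condition, then it is a point
hypergraph.
\end{prop}

\begin{proof}
For $w\in W$ and $x,y\in V$, write $x\sim_wy$ if $x=y$ or $xyw$ is a face.
The tetrahedron condition makes this an equivalence relation. Put $\varphi=1$ on
the pairs inside $V$ and inside $W$. If $W=\{w\}$, let $\varphi(x,w)$ take one
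value on each class, with distinct values on distinct classes. This realizes $H'$.

Let $W=\{u,v\}$. For each face $xuv$ with $x\in V$, match the $\sim_u$-class of $x$
with its $\sim_v$-class. If $xuv$ and $yuv$ are faces, the tetrahedron condition
shows that $x\sim_uy$ if and only if $x\sim_vy$. So this is a partial matching.
If $xuv$ is a face, $x\sim_uy$, and $x\sim_vy$, then $yuv$ is a face for the same
reason. So $yuv$ is a face exactly when the two classes of $y$ are matched with
each other. Assign values to all classes so that two values agree only for matched
classes, and let $\varphi(x,w)$ be the value of the $\sim_w$-class of $x$.
This realizes $H'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $c(n)$ be the least integer such that every point hypergraph on $n$ vertices
is an induced sub-hypergraph of an induced-minimal non-point hypergraph on at most
$n+c(n)$ vertices. Then $3\le c(n)\le4$ for all $n\ge4$, and $c(n)=3$ for all
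sufficiently large $n$.
\end{thm}

\begin{proof}
The upper bounds are Propositions~\ref{prop:four} and \ref{prop:three}.
For the lower bound, consider the point hypergraph on $n\ge4$ vertices in which
every triple is a face. An induced-minimal non-point hypergraph containing it has
at least five vertices, and so satisfies the tetrahedron condition. By
Proposition~\ref{prop:two}, it has at least $n+3$ vertices.
\end{proof}

\begin{cor}
A hypergraph is a point hypergraph if and only if it is a proper induced
sub-hypergraph of an induced-minimal non-point hypergraph.
\end{cor}

\begin{proof}
The if direction holds by definition. The converse is Theorem~\ref{thm:main} for
$n\ge4$. A hypergraph on at most three vertices is induced in the boundary of a
tetrahedron with one triangle deleted.
\end{proof}

\section{Counting point hypergraphs and minimal obstructions}

Let $P(n)$ and $M(n)$ be the numbers of point hypergraphs and of induced-minimal
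non-point hypergraphs on $[n]=\{1,\dots,n\}$. We estimate $P(n)$ and then transfer
the estimate to $M(n)$. The upper bound adapts Kalai's determinant argument for
hypertrees \cite{Ka}. The lower bound uses collapsible complexes, as does the
construction of hypertrees attributed to Kalai in \cite{LP}. The extra difficulty
here is to control the faces that such a complex forces.

\begin{lem}\label{lem:upper}
We have $P(n)\le(n+1)^{\binom{n-1}2}$.
\end{lem}

\begin{proof}
Call a set $I$ of triples \textit{independent} if their boundaries are linearly
independent. Let $L_I$ be the lattice they span, let
$\bar L_I=C_1([n])\cap\mathbb QL_I$, and put $m(I)=[\bar L_I:L_I]$.
Given $H=H(\varphi)$, choose a maximal independent set $I$ of faces. A triple $T$
is a face if and only if $\partial T\in\bar L_I$ and $\varphi(\partial T)=1$.
So $H$ is determined by $I$ and a character of $\bar L_I/L_I$, and
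$P(n)\le\sum_Im(I)$.

Let $B$ be the matrix of $\partial$ on all triples, and let $B_I$ consist of the
columns in $I$. The number $m(I)$ is the greatest common divisor of the maximal
minors of $B_I$. The Cauchy-Binet formula gives $m(I)\le\det(B_I^{\top}B_I)$, and
hence $P(n)\le\det(1+B^{\top}B)$. If $B_1$ is the boundary matrix from edges to
vertices, then $BB^{\top}+B_1^{\top}B_1=n\cdot1$ and $B_1B=0$. So every nonzero
eigenvalue of $B^{\top}B$ equals $n$, and there are
$\operatorname{rank}B=\binom{n-1}2$ of them.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\log P(n)\ge\frac12n^2\log n-(\frac34+o(1))n^2$.
\end{lem}

\begin{proof}
Put $b=\lceil n^{2/3}\rceil$. Let $\Lambda$ be the free abelian group with basis
$\epsilon_{r,s}$, where $1\le r\le b$ and $r<s\le n$. For $b<i<j\le n$, choose
$\kappa(i,j)\in[i-1]$ uniformly and independently. Define $\psi(i,j)\in\Lambda$ for
$i<j$, recursively in $i$, by
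\[
\psi(i,j)=
\begin{cases}
\epsilon_{i,j}, & i\le b,\\
\psi(\kappa(i,j),j)-\psi(\kappa(i,j),i), & i>b.
\end{cases}
\]
An embedding $\Lambda\to\kk^\times$ turns $\psi$ into a cochain. Let $H_\kappa$ be
the hypergraph it realizes. For $k<i<j$, the triple $kij$ is a face exactly when
$\psi(i,j)=\psi(k,j)-\psi(k,i)$. For $b<i<j$, let $m(i,j)$ be the number of such
$k$. One of them is $\kappa(i,j)$, and we show that others are rare.

For $j>b$ and $k<j$, put $r_j(k)=k$ if $k\le b$, and $r_j(k)=r_j(\kappa(k,j))$
otherwise. By induction on $k$, the element $\psi(k,j)-\epsilon_{r_j(k),j}$
involves only basis elements $\epsilon_{r,s}$ with $s\le k$. Hence, if $k,k'<i$ and
both $kij$ and $k'ij$ are faces, then
\begin{equation}\label{eq:collide}
r_j(k)=r_j(k')\qquad\text{and}\qquad r_i(k)=r_i(k').
\end{equation}

The values of $r_j$ form a P\'olya urn. We check that
$q(k,k'):=\Pr[r_j(k)=r_j(k')]\le2/(b+1)$ for $k<k'$. If $k'\le b$, this
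probability is $0$. If $k\le b<k'$, it is $1/b$ by symmetry. If $b<k<k'$, we
condition on $\kappa(k',j)$ and use $\sum_{l\le b}q(k,l)=1$ and $q(k,k)=1$.
Induction on $k'$ then gives
\[
q(k,k')=\frac1{k'-1}\sum_{l<k'}q(k,l)
\le\frac1{k'-1}\Bigl(2+(k'-b-2)\frac2{b+1}\Bigr)=\frac2{b+1}.
\]

The restrictions of $r_i$ and $r_j$ to $[i-1]$ and the variable $\kappa(i,j)$ are
mutually independent, since they depend on disjoint sets of choices. By
\eqref{eq:collide}, the expectation of $m(i,j)-1$ is at most $4n/b^2$.
By Markov's inequality, at least half of all $\kappa$ satisfy
$\sum(m(i,j)-1)\le4n^{5/3}$. The numbers $m(i,j)$ depend only on $H_\kappa$, and
the hypergraph of such a $\kappa$ arises from at most
$\prod m(i,j)\le\exp(4n^{5/3})$ choices. Therefore
\[
\log P(n)\ge\sum_{b<i\le n}(n-i)\log(i-1)-4n^{5/3}-\log2 .
\]
Since $\int_0^1(1-x)\log x\,dx=-\frac34$, the right-hand side is
$\frac12n^2\log n-\frac34n^2+o(n^2)$.
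\end{proof}

\begin{thm}\label{thm:count}
Both $\log P(n)$ and $\log M(n)$ equal $\frac12n^2\log n+O(n^2)$.
The same holds for the numbers of isomorphism classes.
\end{thm}

\begin{proof}
For $P(n)$, combine Lemmas~\ref{lem:upper} and \ref{lem:lower}. For $n\ge8$,
\[
P(n-4)\le M(n)\le2^{\binom{n-1}2}P(n-1).
\]
The first inequality follows from Proposition~\ref{prop:four}. The second holds
because an induced-minimal non-point hypergraph $H$ on $[n]$ is determined by the
point hypergraph $H-n$ and the faces containing $n$. Passing to isomorphism
classes changes the logarithms by at most $\log n!=o(n^2)$.
\end{proof}

\begin{rem}
A triangulated closed surface on $n$ vertices has fewer than $n^2/3$ triangles, and
at most $(en/2)^{n^2/3}$ hypergraphs on $[n]$ have so few faces. Thus almost no
induced-minimal non-point hypergraph is obtained by deleting triangles from a
surface.
\end{rem}

\section{Hypergraphs from triangulations of arbitrary closed surfaces}

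Let $K$ be a finite triangulation of a connected closed surface, orientable or
not, and let $K_2$ be its set of triangles. For $D\subset K_2$, put
$H_D=(V(K),K_2\setminus D)$. A \textit{$3$-cycle} is a triple of pairwise adjacent
vertices. It is \textit{nonfacial} if it is not in $K_2$, and \textit{separating}
if the curve formed by its edges disconnects the surface. In the latter case, the
closures of the two components are its \textit{sides}. A triangle of $K$ is a
separating $3$-cycle, and is one of its own sides.

\begin{lem}\label{lem:side}
A triple $N$ satisfies $\partial N\in L_{H_D}$ if and only if it is a separating
$3$-cycle with an orientable side that contains no triangle of $D$.
\end{lem}

\begin{proof}
The coherently oriented triangles of such a side have total boundary
$\pm\partial N$. Conversely, let $c$ be an integral $2$-chain supported on
$K_2\setminus D$ with $\partial c=\partial N$. Then $N$ is a $3$-cycle. Along each
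edge not on $N$, the contributions of the two adjacent triangles cancel. So on
each component of the complement of the curve, either $c$ vanishes, or the
component is orientable and $c$ is a nonzero multiple of the sum of its coherently
oriented triangles. If there were only one component, each edge of $N$ would have
an even coefficient in $\partial c$. Hence $N$ is separating, and a side on which
$c\ne0$ is as required.
\end{proof}

\begin{thm}\label{thm:surface}
With the notation above, the following hold.
\begin{enumerate}
\item $H_D$ is a point hypergraph if and only if $D$ is spread and either $K$ is
nonorientable or $|D|\ne1$.
\item $H_D$ is induced-minimal non-point if and only if $K$ is orientable,
$|D|=1$, and $K$ has no separating nonfacial $3$-cycle.
\end{enumerate}
\end{thm}

\begin{proof}
Remove the open triangles of $D$ from $K$. The result is a closed surface if
$D=\varnothing$, and is homotopy equivalent to a graph otherwise. By
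\eqref{eq:tors}, $T_{H_D}$ has order at most $2$. By
Proposition~\ref{prop:torsion}, $H_D$ is a point hypergraph exactly when it is
closed. Now apply Lemma~\ref{lem:side} to the non-faces. Some $N\notin K_2$ has
$\partial N\in L_{H_D}$ exactly when $D$ is not spread. A triangle $N\in D$ has
$\partial N\in L_{H_D}$ exactly when $K$ is orientable and $D=\{N\}$.
This proves (1).

Suppose that $D$ is not spread, and let $N$ be a separating nonfacial $3$-cycle
with an orientable side that avoids $D$. The vertices of this side induce a
sub-hypergraph that is not closed. The other side has a vertex outside $N$, since
$N$ is nonfacial. So $H_D$ is not induced-minimal. By (1), an induced-minimal
non-point $H_D$ must therefore have $K$ orientable, $|D|=1$, and $D$ spread.
A single triangle cannot lie on both sides of a curve, so $K$ has no separating
nonfacial $3$-cycle. The converse is the implication
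(4)$\Rightarrow$(1) of \cite[Theorem~3.12]{HU}.
\end{proof}

\section{The eight-vertex case}

We determine for which $n$ all closed hypergraphs on $n$ vertices are point
hypergraphs. We use the following result, whose proof is computer-assisted.

\begin{thm}[{\cite[Theorem~4.8]{GMMP}}]\label{thm:gmmp}
The fundamental group of a connected simplicial complex on at most eight vertices
is free, or is the free product of a free group with one of $\ZZ/2$, $\ZZ/3$,
$\ZZ/4$, $\ZZ^2$, the Klein bottle group, and the braid group on three strands.
\end{thm}

\begin{thm}\label{thm:eight}
A hypergraph on at most eight vertices is a point hypergraph if and only if it is
closed. For every $n\ge9$, there is a closed non-point hypergraph on $n$ vertices.
\end{thm}

\begin{proof}
The abelianization of each group in Theorem~\ref{thm:gmmp} has cyclic torsion.
Apply \eqref{eq:tors} to the complex formed by all pairs and the faces of $H$.
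The first assertion then follows from Proposition~\ref{prop:torsion}.

For the second, start with the six-vertex triangulation of $\mathbb{RP}^2$,
\[
S=\{124,125,134,136,156,235,236,246,345,456\}.
\]
It is a point hypergraph by \cite[Lemma~5.15]{HU}, and every pair is an edge of it.
So each non-face represents the nonzero class $\eta\in H_1(\mathbb{RP}^2;\ZZ)$.
Let $S'$ be the copy on $\{1',2',3',4,5,6\}$, with class $\eta'$. Let $H$ have
faces $S\cup S'\cup\{11'4\}$, together with $n-9$ isolated vertices.
The two projective planes meet in the triangle $456$, and attaching $11'4$ along
two of its edges does not change the homotopy type. Hence $T_H\cong(\ZZ/2)^2$,
with basis $\eta,\eta'$.

A non-face containing a pair that lies in no face has a class of infinite order.
The other non-faces are those of $S$, those of $S'$, and $11'5$, $11'6$.
For $x\in\{5,6\}$, we have
\[
\partial(1,1',x)=\partial(1,1',4)+\partial(1,4,x)-\partial(1',4,x),
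\]
and $14x\notin S$, so $11'x$ has class $\eta+\eta'$. Thus $H$ is closed.
Every homomorphism $T_H\to\kk^\times$ is trivial on one of $\eta$, $\eta'$, and
$\eta+\eta'$, so $H$ is non-point by Proposition~\ref{prop:torsion}.
\end{proof}

\section{The complexity of the realization problem}

In the last example, the obstruction comes from non-cyclic torsion. We now use
such torsion to encode graph colorings.

\begin{thm}\label{thm:np}
Deciding whether a hypergraph is a point hypergraph is NP-complete, even when the
input is known to be closed.
\end{thm}

\begin{proof}
Smith normal forms and their transformation matrices are computable in polynomial
time \cite{KB}. So we can compute a decomposition
$G_H=\ZZ^r\oplus\bigoplus_i\ZZ/d_i$ and the classes of all triples.
A character of $T_H$ is specified by residues modulo the $d_i$, and the condition
of Proposition~\ref{prop:torsion} can be checked in $\mathbb Q/\ZZ$ in polynomial
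time. Hence the problem is in NP.

We reduce from $3$-colorability of a simple graph $\Gamma$ with vertex set $U$,
which is NP-complete \cite{GJS}. Start with a wedge of cycles $\gamma_u$, $u\in U$,
each of length three. To attach a \textit{collar} to a closed walk
$y_1,\dots,y_l$ is to add new vertices $y_i'$ and the triangles $y_iy_{i+1}y_i'$
and $y_{i+1}y_i'y_{i+1}'$, with indices modulo $l$. This attaches the mapping
cylinder of the walk. For each $u\in U$, attach a collar to $\gamma_u^3$ and cone
off its new boundary from a new vertex. For each edge $uv$ of $\Gamma$, attach a
collar to $\gamma_u\gamma_v^{-1}$, and join its new boundary by a fixed
triangulated annulus to a $3$-cycle $C_{uv}$ on three new vertices. The resulting
complex has first homology $(\ZZ/3)^U$, with basis $\gamma_u$. The cycles $C_{uv}$
are disjoint and nonfacial, and $[C_{uv}]=\pm(\gamma_u-\gamma_v)$.

Insert a midpoint in each edge not on any $C_{uv}$. Then subdivide each triangle by
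joining a new central vertex to all vertices on its boundary. Call the result $Y$.
Central vertices are pairwise nonadjacent, and the subdivided boundary of an old
triangle has no chord. So every $3$-cycle through a central vertex is a triangle
of $Y$. A $3$-cycle without a central vertex contains no midpoint, because the two
ends of a subdivided edge are no longer adjacent. It is therefore some $C_{uv}$.

Let $H$ be the hypergraph of triangles of $Y$, which has size polynomial in that of
$\Gamma$. By \eqref{eq:tors}, $T_H=(\ZZ/3)^U$. Every non-face other than the
$C_{uv}$ contains a pair that is not an edge of $Y$, so its class has infinite
order. Thus $H$ is closed. By Proposition~\ref{prop:torsion}, it is a point
hypergraph if and only if we can choose cube roots of unity $\rho(\gamma_u)$ with
$\rho(\gamma_u)\ne\rho(\gamma_v)$ for every edge $uv$. Such a choice is a proper
$3$-coloring of $\Gamma$.
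\end{proof}

\begin{cor}
Let $\mathcal F$ be any family of hypergraphs such that the point hypergraphs are
exactly those with no induced sub-hypergraph in $\mathcal F$. If membership in
$\mathcal F$ is in $\mathrm{NP}$, then $\mathrm{NP}=\mathrm{coNP}$.
\end{cor}

\begin{proof}
An induced sub-hypergraph in $\mathcal F$, together with a certificate of its
membership, would certify that a hypergraph is non-point. The NP-complete problem
of Theorem~\ref{thm:np} would then lie in coNP.
\end{proof}

\end{document}
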